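# A short proof of Drinfeld's theorem on the pro-semisimple completion of the fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinfeld proved that the $\lambda$-adic pro-semisimple completion of the fundamental group of a smooth variety over $\mathbb F_p$, together with its Frobenius classes, is independent of $\lambda\nmid p$. We give a short deduction of this theorem from the existence of companions for $\mathrm{GL}_n$. The argument is the same for every Dynkin type and in every dimension.

## 1. Introduction

Semisimple groups are not assumed to be connected. Put $k=\overline{\mathbb Q}$. Fix non-Archimedean places $\lambda\mid\ell$ and $\lambda'\mid\ell'$ of $k$ that do not divide $p$, and let $K=\overline{\mathbb Q}_\lambda$ and $K'=\overline{\mathbb Q}_{\lambda'}$ be the corresponding algebraic closures of $\mathbb Q_\ell$ and $\mathbb Q_{\ell'}$.

Let $X$ be a connected smooth variety over $\mathbb F_p$ and let $\Pi=\pi_1(X)$. Write $\Pi_{\rm Fr}\subset\Pi$ for the set of positive powers of Frobenius elements.

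The *pro-semisimple completion* $\hat\Pi_\ell$ is the projective limit of the semisimple groups $Q$ over $\mathbb Q_\ell$ equipped with a continuous homomorphism $\Pi\to Q(\mathbb Q_\ell)$ with Zariski-dense image. Let $G$ be any model of $\hat\Pi_\ell\otimes K$ over $k$; this is Drinfeld's $\hat\Pi_{(\lambda)}$. It comes with a homomorphism $\rho:\Pi\to G(K)$. Its finite quotients are those of $\Pi$, so $\pi_0(G)=\Pi$. Put $[G]=\operatorname{Spec}k[G]^{G^\circ}$, where $G^\circ$ acts by conjugation. Define $G'$ and $\rho'$ in the same way using $\lambda'$.

**Theorem 1** (Drinfeld [Dr2, Theorem 1.4.1]). *For $\gamma\in\Pi_{\rm Fr}$, the points $[\rho(\gamma)]$ of $[G]$ and $[\rho'(\gamma)]$ of $[G']$ are $k$-rational. There is an isomorphism $G\to G'$ that induces the identity on $\Pi$ and takes $[\rho(\gamma)]$ to $[\rho'(\gamma)]$ for all $\gamma\in\Pi_{\rm Fr}$. It is unique up to conjugation by $G'^\circ(k)$.*

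Beyond Chebotarev's theorem and textbook facts on algebraic groups and fundamental groups, we use only the following result. A *$K$-representation* of a profinite group is always finite-dimensional and continuous, and hence defined over a finite extension of $\mathbb Q_\ell$.

**Companion theorem** (L. Lafforgue [La, VII.6–VII.7], Deligne [De, Theorem 3.1], Drinfeld [Dr1, Theorem 1.1]). *Let $Y$ be a connected smooth variety over $\mathbb F_p$, and let $W$ be an irreducible $K$-representation of $\pi_1(Y)$ with determinant of finite order. Its Frobenius characteristic polynomials have coefficients in $k$. There is an irreducible $K'$-representation, with determinant of finite order, that has the same Frobenius characteristic polynomials.*

This is also the starting point of [Dr2]. The problem is to pass from this statement about characters to a statement about disconnected groups.

### Previous work

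For the monodromy groups of a compatible system, Serre proved that the group of components is independent of $\lambda$. Chin [Ch] proved the same for the neutral component; see also D'Addezio [DA]. The only proof of Theorem 1 that I know of is Drinfeld's, which has four stages.

1. Neutral components are compared by the reconstruction theorem of Kazhdan–Larsen–Varshavsky [KLV], proved earlier by McMullen and by Handelman.
2. Groups with adjoint neutral component are compared through traces of diagram automorphisms on tensor product multiplicity spaces. Type $A_{2n}$ needs a separate argument.
3. The extensions of $\pi_0$ by the centre are compared under a cohomological hypothesis. This step and the uniqueness proof use minuscule weights and the fact that a connected Dynkin diagram has automorphism group cyclic or $S_3$. Type $D_4$ needs a separate argument.
4. The hypothesis is checked for affine curves, where $H^2(-,\mathbb Q/\mathbb Z)$ vanishes. The general case follows by Hilbert irreducibility and a limit argument.

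### What is new

We prove Theorem 1 in full, using none of these four stages and no lemma of [Dr2]. The proof rests on two observations.

* Suppose that the sum $\bigoplus V_i$ of the fundamental representations of the neutral component extends to the whole group. Then its highest weight vectors split the group as a semidirect product, and the action in that product can be read off from the $\Lambda^2V_i$. The companion representation gives the same semidirect product (Proposition 6).
* For each orbit of simple factors, such an extension exists after pullback along a smooth morphism $Y\to X$ that is *surjective* on fundamental groups. Such a pullback loses no information (Section 5).

The variety $Y$ has larger dimension than $X$, so we use the companion theorem in higher dimension even when $X$ is a curve. We do not discuss the separate crystalline theorem for curves in [Dr2, §7].

Several ideas are borrowed. The use of all open subgroups together with the power maps is Drinfeld's, and Lemma 4 is a standard argument that also appears in [Dr2, §3]. Lemma 5 is a formal version of Chin's use of Serre's Frobenius tori. Simple roots are detected in tensor squares in [KLV]. The variety $Y$ is a Godeaux–Serre construction, which Zheng [Zh] used to construct companions on quotient stacks.

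## 2. Preliminaries

Let $\Gamma$ be the fundamental group of a connected smooth variety over $\mathbb F_p$. The letter $U$ always denotes an open subgroup. It is the fundamental group of a finite étale cover, and $U_{\rm Fr}=U\cap\Gamma_{\rm Fr}$ is dense in $U$ by Chebotarev's theorem. The set $\Gamma_{\rm Fr}$ is stable under conjugation and positive powers, and is functorial in the variety.

### Companions

Call a $K$-representation of $U$ *admissible* if the Zariski closure of its image is a semisimple group. This can be tested on any open subgroup.

Equivalently, its restriction to every open subgroup is a direct sum of irreducible representations with determinants of finite order. To see that this condition is sufficient, restrict to an open subgroup with connected Zariski closure. That closure is reductive. Its connected centre acts on each irreducible summand by scalars of finite order, so it is trivial.

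Admissible representations $W$ over $K$ and $W'$ over $K'$ are *companions*, written $W\sim W'$, if
$$\operatorname{tr}(\gamma\mid W)=\operatorname{tr}(\gamma\mid W')\in k\qquad\text{for all }\gamma\in U_{\rm Fr}.$$
This relation is preserved by restriction, conjugation, direct sums and tensor products. By Newton's identities it is also preserved by exterior powers.

**Lemma 2.** *Every admissible representation $W$ has a companion, unique up to isomorphism.*

*Proof.* The companion theorem gives a semisimple $W'$ with the right traces, and $W'$ is unique by density. Apply the same theorem to the restriction of $W$ to an open subgroup. By uniqueness, the restriction of $W'$ is a sum of irreducibles with determinants of finite order. So $W'$ is admissible. ∎

### Matched pairs

A *$\lambda$-group over $\Gamma$* is a pro-semisimple group $H$ over $k$ with $\pi_0(H)=\Gamma$, together with a continuous homomorphic section $\rho:\Gamma\to H(K)$ with Zariski-dense image. Write $H_U$ and $H_\gamma$ for the preimages in $H$ of $U$ and of $\gamma\in\Gamma$.

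A pro-reductive group has the same isomorphism classes of representations over $k$ as over $K$, and $\rho(U)$ is dense in $H_U$. We may therefore regard the representations of $H_U$ as a class of admissible representations of $U$, closed under subrepresentations. We say that these *come from $H$*. We use four standard facts.

* **(F1)** Every representation of $H^\circ$ extends to some $H_U$, and two extensions agree after shrinking $U$. This holds because $k[H^\circ]=\varinjlim k[H_U]$.
* **(F2)** Two representations of $H_U$ with the same irreducible restriction to $H^\circ$ differ by a finite-order character of $U$. This is Schur's lemma.
* **(F3)** Let $Q$ be a semisimple algebraic group with $\pi_0(Q)$ cyclic. An irreducible representation of $Q^\circ$ with $Q$-invariant isomorphism class extends to $Q$. An irreducible representation of $Q$ is either irreducible on $Q^\circ$ or induced from a proper subgroup containing $Q^\circ$. This is Clifford theory.
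* **(F4)** A $K$-representation $r$ of $U$ comes from $H$ if its restriction to an open subgroup $U_1$ does. Indeed, let $r|_{U_1}=r_1\circ\rho$, and let $u$ run over representatives of $U/U_1$. The formula $\rho(u)h\mapsto r(u)r_1(h)$ defines a regular map on $H_U\otimes K$ that extends $r$. It is a homomorphism by density.

"Simply connected" will mean a possibly infinite product of simply connected almost simple groups. A $\lambda$-group $H$ and a $\lambda'$-group $H'$ over $\Gamma$ are *matched* if $H^\circ$ and $H'^\circ$ are simply connected and, for all companions $W\sim W'$ on all $U$,
$$W\text{ comes from }H\iff W'\text{ comes from }H'.$$

**Lemma 3.** *Let $H,H'$ be matched. The points $[\rho(\gamma)]$ and $[\rho'(\gamma)]$, for $\gamma\in\Gamma_{\rm Fr}$, are $k$-rational. For an isomorphism $\varphi:H\to H'$ over $\Gamma$, the following are equivalent:*

*(a) $\varphi$ takes $[\rho(\gamma)]$ to $[\rho'(\gamma)]$ for all $\gamma\in\Gamma_{\rm Fr}$;*

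*(b) $\varphi^*W'\cong W$ for all $U$ and all companion representations $W,W'$ of $H_U,H'_U$;*

*(c) the same holds whenever $W$ is irreducible on $H^\circ$.*

We call such an isomorphism *compatible*.

*Proof.* We first show that every $H^\circ$-invariant regular function on $H_\gamma$ is a linear combination of characters of representations $W$ as in (c), with $\gamma\in U$.

Such a function comes from a component $C$ of an algebraic quotient of $H$. Let $Q$ be the subgroup generated by $C$. It is a quotient of some $H_U$ with $\gamma\in U$. Since $Q=Q^\circ\langle g\rangle$ for every $g\in C$, extending the function by zero gives a class function on $Q$. This is a linear combination of irreducible characters. By (F3), those that are reducible on $Q^\circ$ vanish on $C$.

This proves the claim, and with it the rationality and (c)$\Rightarrow$(a). The character of $W'$, extended by zero, is a regular function on $[H']$. So (a) implies that $\varphi^*W'$ and $W$ have the same traces on $U_{\rm Fr}$, which gives (b). Finally, (b)$\Rightarrow$(c) is trivial. ∎

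**Lemma 4.** *The groups $G$ and $G'$ of Theorem 1 are matched.*

*Proof.* By symmetry, it suffices to show that every admissible $K$-representation $W$ of $U\subset\Pi$ comes from $G$, and that $G^\circ$ is simply connected.

Choose a model of $W$ over a finite extension of $\mathbb Q_\ell$, regard it as a $\mathbb Q_\ell$-representation, and induce it to $\Pi$. Call the result $M$. On a small open subgroup, $M\otimes K$ is a direct sum of conjugates of $W$ under $\Pi$ and $\operatorname{Gal}(K/\mathbb Q_\ell)$, so it is admissible. Thus $M$ is a representation of $\hat\Pi_\ell$. Since $W$ is a $U$-subrepresentation of $M\otimes K$, it comes from $G$.

Now let $Q$ be an algebraic quotient of $\hat\Pi_\ell$, and let $\tilde Q\to Q^\circ$ be the simply connected cover. This map is a local isomorphism on $\mathbb Q_\ell$-points. So for small $U$, the map $U\to Q(\mathbb Q_\ell)$ lifts to a continuous homomorphism $U\to\tilde Q(\mathbb Q_\ell)$. The lift has Zariski-dense image for dimension reasons. By the previous paragraph it extends to $G_U\otimes K$, so $G^\circ_K\to Q^\circ_K$ factors through a surjection onto $\tilde Q_K$.

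This quotient of $G^\circ_K$ is defined over $k$, because its representations are. Hence $G^\circ$ is the limit of its simply connected algebraic quotients. A surjection between two such quotients is a projection onto some of the almost simple factors, so the limit is a product of such factors. ∎

## 3. Matching the root data

Let $H,H'$ be matched. Given a representation $A$ of $H^\circ$, extend it to some $H_U$, take the companion, and restrict to $H'^\circ$. By (F1) and Lemma 2, this defines a bijection $A\mapsto A'$ on isomorphism classes. It commutes with direct sums, tensor products, exterior powers and conjugation by $\Gamma$. In particular, it preserves irreducibility.

Choose maximal tori $T\subset H^\circ$ and $T'\subset H'^\circ$, factor by factor. Their character groups $P$ and $P'$ are free abelian.

**Lemma 5.** *There are an identification $P=P'$ and Borel subgroups $B\supset T$, $B'\supset T'$ with the following properties. The representations $A$ and $A'$ always have the same weights, with multiplicities. The two groups have the same fundamental weights $(\omega_i)_{i\in I}$, the same simple roots $(\alpha_i)_{i\in I}$, and the same action of $\Gamma$ on $I$.*

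*Proof.* Use $A\mapsto A'$ to identify the representation rings of $H^\circ$ and $H'^\circ$ with a single ring $R$. It is a subring of both domains $\mathbb Z[P]$ and $\mathbb Z[P']$. If $A$ has weights $\mu_1,\dots,\mu_d$, then
$$\prod_{j}(1+e^{\mu_j}x)=\sum_n[\Lambda^nA]\,x^n\in R[x].$$
Every element of $P$ is a weight of some $A$, so $\mathbb Z[P]$ is integral over $R$. So is $\mathbb Z[P']$. Embed both over $R$ in an algebraic closure $\Omega$ of the fraction field of $R$.

The displayed polynomial is the same for $A$ and $A'$, so their weights form the same multiset in $\Omega^\times$. Consequently $P=P'$ inside $\Omega^\times$.

Choose a total order on $P$ compatible with addition, and let $B,B'$ correspond to the roots that are positive for this order. The highest weight of an irreducible representation is then its largest weight. So the two monoids of dominant weights coincide. Their indecomposable elements, the fundamental weights, coincide as well.

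The fundamental representation $V_i$ has second largest weight $\omega_i-\alpha_i$, with multiplicity one. This is because, among the negative simple root spaces, only that of $-\alpha_i$ acts nontrivially on its highest weight vector. Hence the simple roots coincide.

Finally, $\Gamma$ acts on $I$ by conjugating the fundamental representations, and $A\mapsto A'$ commutes with conjugation. ∎

The group $\Gamma$ acts on $I$ by diagram automorphisms. The stabilizer $\Gamma_i$ of $i$ is open by (F1).

Let $W$ be a representation of $H_U$ and $\mu$ a $U$-invariant dominant weight. Write $W[\mu]$ for the $H^\circ$-isotypic component of highest weight $\mu$. It is a direct summand of $W$ as a representation of $H_U$, and
$$W\sim W'\quad\Longrightarrow\quad W[\mu]\sim W'[\mu].\tag{1}$$
Indeed, $W'$ is the sum of the companions of $W[\mu]$ and of its complement. By Lemma 5, the first is $\mu$-isotypic and the second has no constituent of highest weight $\mu$.

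## 4. The main step

**Proposition 6.** *Let $H,H'$ be matched, with $I$ finite. Suppose that the representation $\bigoplus_{i\in I}V_i$ of $H^\circ$ extends to a representation $V$ of $H$. Then there is a compatible isomorphism $H\to H'$.*

*Proof.* Let $V'$ be the companion of $V$. Its restriction to $H'^\circ$ is $\bigoplus V'_i$. An element of $H_\gamma$ maps $V_i$ to $V_{\gamma i}$, and likewise for $H'$. By (1), $V_i\sim V'_i$ as representations of $\Gamma_i$. Choose highest weight vectors $v_i\in V_i$ and $v'_i\in V'_i$.

**Step 1: splitting the groups.** The normalizer $N$ of $(B,T)$ in $H$ is an extension of $\Gamma$ by $T$. It permutes the lines $kv_i$, which gives a homomorphism $N\to\mathbb G_m^I\rtimes\Gamma$ over $\Gamma$. This is an isomorphism, because $(\omega_i):T\to\mathbb G_m^I$ is one. So there is a homomorphic section $s:\Gamma\to N$ with
$$s(\gamma)v_i=v_{\gamma i},$$
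and $H=H^\circ\rtimes s(\Gamma)$. Define $s':\Gamma\to H'$ in the same way using the $v'_i$.

**Step 2: highest weight lines.** Let $W\sim W'$ be representations of $H_U$ and $H'_U$ that are irreducible on the neutral components. We claim:

> $(*)$ The group $U$ acts by the same character on the highest weight line of $W$, through $s$, and on that of $W'$, through $s'$.

Their common highest weight $\mu=\sum m_i\omega_i$ is $U$-invariant. So $H_U$ acts on
$$M=\bigotimes_{i\in I}V_i^{\otimes m_i},$$
with an element $h\in H_\gamma$ carrying the factor indexed by $i$ to the factor indexed by $\gamma i$. Define $M'$ likewise. The usual trace formula for a cyclic permutation of tensor factors gives
$$\operatorname{tr}(h\mid M)=\prod_{i}\operatorname{tr}\big(h^{n_i}\mid V_i\big)^{m_i}.$$
Here $i$ runs over representatives of the cycles of $\gamma$ on $I$, and $n_i$ is the length of the cycle.

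Take $h=\rho(\gamma)$ with $\gamma\in U_{\rm Fr}$. Then $\gamma^{n_i}\in(\Gamma_i)_{\rm Fr}$ and $V_i\sim V_i'$, so the formula shows that $M\sim M'$. By (1), $M[\mu]\sim M'[\mu]$.

The representation $M[\mu]$ is irreducible on $H^\circ$. Its highest weight vector $\bigotimes v_i^{\otimes m_i}$ is fixed by $s(U)$. The same holds for $M'[\mu]$ and $s'(U)$.

By (F2), $W\cong M[\mu]\otimes\chi$ for a finite-order character $\chi:U\to k^\times$. Since $\chi$ is its own companion, $W'\cong M'[\mu]\otimes\chi$. Both characters in $(*)$ are therefore equal to $\chi$.

**Step 3: the two semidirect products agree.** Let $L_i\subset\operatorname{Lie}H^\circ$ and $L'_i\subset\operatorname{Lie}H'^\circ$ be the root spaces of $-\alpha_i$. Through $s$ and $s'$, the group $\Gamma$ permutes these lines according to its action on $I$.

The largest weight of $\Lambda^2V_i$ is $2\omega_i-\alpha_i$. Its weight space is the line $v_i\wedge L_iv_i$. Since $s(\Gamma_i)$ fixes $v_i$, this line is isomorphic to $L_i$ as a representation of $\Gamma_i$. Apply $(*)$ to
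$$(\Lambda^2V_i)[2\omega_i-\alpha_i]\ \sim\ (\Lambda^2V'_i)[2\omega_i-\alpha_i].$$
It shows that $\Gamma_i$ acts on $L_i$ and $L'_i$ by the same character. Hence there is a $\Gamma$-equivariant family of isomorphisms $L_i\to L'_i$: choose one for a single $i$ in each orbit and translate it.

By the isomorphism theorem for pinned semisimple groups, there is a unique isomorphism $\varphi^\circ:H^\circ\to H'^\circ$ inducing the identification $T=T'$ and these maps $L_i\to L'_i$. By its uniqueness, it is $\Gamma$-equivariant. So
$$\varphi\big(h\,s(\gamma)\big)=\varphi^\circ(h)\,s'(\gamma)\qquad(h\in H^\circ,\ \gamma\in\Gamma)$$
defines an isomorphism $H\to H'$ over $\Gamma$.

**Step 4: compatibility.** Let $W\sim W'$ be irreducible on the neutral components. Then $\varphi^*W'$ and $W$ have the same highest weight, so by (F2) they differ by a character of $U$. That character is trivial by $(*)$. This is condition (c) of Lemma 3. ∎

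## 5. Existence

The next lemma lets us arrange the hypothesis of Proposition 6.

**Lemma 7.** *Let $F\to\bar F$ be a surjection of finite groups, and let $\Pi\to\bar F$ be a continuous homomorphism. There is a connected smooth variety $Y$ over $X$ such that $\pi_1(Y)\to\Pi$ is surjective and $\pi_1(Y)\to\bar F$ lifts to a continuous homomorphism $\pi_1(Y)\to F$.*

*Proof.* Let $X_1\to X$ be the corresponding $\bar F$-torsor, and let $D=\ker(F\to\bar F)$. Embed $F$ in some $\mathrm{GL}_n(\mathbb F_p)$. Then $F$ acts freely by translations on the variety $\mathrm{GL}_n$ over $\mathbb F_p$. Put
$$Y=(X_1\times\mathrm{GL}_n)/F.$$
The quotient exists because $X_1\times\mathrm{GL}_n$ is affine over $X$.

The pullback of $Y\to X$ to $X_1$ is $X_1\times(\mathrm{GL}_n/D)$. So $Y\to X$ is smooth and surjective, with geometrically connected fibres. Every connected finite étale cover of $X$ therefore stays connected over $Y$. Thus $Y$ is connected and $\pi_1(Y)\to\Pi$ is surjective.

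Finally, $X_1\times\mathrm{GL}_n\to Y$ is an $F$-torsor whose quotient by $D$ is $X_1\times_XY$. It provides the lift. ∎

**Reduction to finite rank.** Apply Lemma 5 to $G,G'$. Partition $I$ into subsets $J$, each the union of one $\Pi$-orbit of connected components of the Dynkin diagram. Each $J$ is finite, because stabilizers are open.

Let $G^J$ be the quotient of $G$ by the product of the almost simple factors of $G^\circ$ outside $J$. Then
$$G\ \text{ is the fibre product of the }G^J\text{ over }\Pi,\tag{2}$$
since the natural map is an isomorphism on neutral components and on $\pi_0$. The same holds for $G'$.

A representation of $G_U$ comes from $G^J$ exactly when the highest weights of its restriction to $G^\circ$ involve only the $\omega_i$ with $i\in J$. So $G^J$ and $G'^J$ are matched.

The group $G^\circ$ acts on $G_\gamma=\prod_JG^J_\gamma$ factor by factor. The ring of invariant functions on $G_\gamma$ is thus the tensor product of those of the factors. Compatible isomorphisms $G^J\to G'^J$, chosen independently, therefore combine into a compatible isomorphism $G\to G'$. We now fix $J$.

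**Pullback.** Choose an algebraic quotient $Q$ of $G^J$ into which $(G^J)^\circ$ embeds. Then $G^J=Q\times_{\pi_0(Q)}\Pi$. The stabilizer $F\subset Q$ of a pinning of $Q^\circ$ is an extension of $\pi_0(Q)$ by the centre of $Q^\circ$, so it is finite. Apply Lemma 7 to $F\to\pi_0(Q)$, and put
$$\Gamma=\pi_1(Y),\qquad H=G^J\times_\Pi\Gamma,\qquad H'=G'^J\times_\Pi\Gamma.$$
The projections $q:H\to G^J$ and $q':H'\to G'^J$ are surjective, and they are isomorphisms on neutral components.

The section $\rho$ induces a section $\Gamma\to H(K)$. The Zariski closure of its image maps onto $G^J$, so it contains $H^\circ$. It also maps onto $\Gamma$, so it is all of $H$. Thus $H$ is a $\lambda$-group over $\Gamma$, and likewise $H'$ is a $\lambda'$-group.

These two groups are matched. To see this, let $W\sim W'$ be companions on $U\subset\Gamma$, with $W$ coming from $H$. By (F4), we may shrink $U$ when proving that $W'$ comes from $H'$. By (F1), we may then assume that $W$ is pulled back from a representation $W_0$ of some $G^J_{U_0}$. The companion $W'_0$ comes from $G'^J$. Since $\Gamma_{\rm Fr}$ maps into $\Pi_{\rm Fr}$, the pullback of $W_0'$ to $H'_U$ is a companion of $W$, and hence is $W'$. The other direction is symmetric.

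The lift $\Gamma\to F$ gives $H=Q^\circ\rtimes\Gamma$, with $\Gamma$ acting by pinned automorphisms. These automorphisms act on $\bigoplus_{i\in J}V_i$, compatibly with $Q^\circ$, by permuting chosen highest weight vectors. So this representation extends to $H$, and Proposition 6 gives a compatible isomorphism $\psi:H\to H'$.

**Descent.** For all companion representations $W,W'$ of $G^J_U,G'^J_U$, Lemma 3(b) gives
$$\psi^*q'^*W'\cong q^*W.\tag{3}$$
Take $U=\Pi$ and intersect the kernels over all such pairs. This shows that $\psi(\ker q)=\ker q'$. So $\psi$ descends to an isomorphism $\varphi:G^J\to G'^J$ over $\Pi$.

Since $q$ is surjective, (3) gives $\varphi^*W'\cong W$ for all $U$ and all such pairs. Thus $\varphi$ is compatible. Together with Lemmas 3 and 4, this proves the rationality and existence statements of Theorem 1. ∎

## 6. Uniqueness

By Lemma 3, two compatible isomorphisms differ by an automorphism $\theta$ of $G$ over $\Pi$ such that $\theta^*W\cong W$ for every representation $W$ of every $G_U$. We must show that $\theta$ is conjugation by an element of $G^\circ(k)$.

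By (F1), $\theta$ fixes the class of each fundamental representation. So it preserves each almost simple factor of $G^\circ$ and is inner on it. After a conjugation, we may assume that $\theta$ is the identity on $G^\circ$. By (2), we may treat each $G^J$ separately, so we assume that $I$ is finite.

Let $Z$ be the centre of $G^\circ$. Since $\theta$ is the identity on $G^\circ$ and on $\Pi$, it has the form
$$\theta(g)=z(\gamma)\,g\quad(g\in G_\gamma),\qquad z(\gamma)\in Z,\qquad z(\gamma\delta)=z(\gamma)\cdot\gamma(z(\delta)).$$
Here $\Pi$ acts on $Z\subset T\cong\mathbb G_m^I$ by permuting the coordinates $\omega_i$.

Suppose that $\gamma i=i$. By (F3), applied in an algebraic quotient of $G$, the representation $V_i$ extends to some $G_U$ with $\gamma\in U$. An isomorphism $\theta^*V_i\cong V_i$ commutes with $G^\circ$, so it is a scalar. Therefore $\theta(g)$ and $g$ act identically on $V_i$, which means
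$$\omega_i(z(\gamma))=1\qquad\text{whenever }\gamma i=i.\tag{4}$$

Let $i$ run over representatives of the $\Pi$-orbits in $I$, and define $t\in T(k)$ by
$$\omega_{\delta i}(t)=\omega_{\delta i}(z(\delta))\qquad(\delta\in\Pi).$$
This is well defined by (4) and the cocycle identity. The same identity gives
$$\omega_{\gamma\delta i}(t)=\omega_{\gamma\delta i}(z(\gamma))\;\omega_{\delta i}(t),$$
that is, $z(\gamma)=t\,\gamma(t)^{-1}$. In particular, the image of $t$ in $T/Z$ is fixed by $\Pi$.

The group $\Pi$ permutes the bases $(\omega_i)$ and $(\alpha_i)$ of the character groups of $T$ and $T/Z$. So $T^\Pi$ and $(T/Z)^\Pi$ are both tori, of dimension equal to the number of orbits in $I$. The map $T^\Pi\to(T/Z)^\Pi$ has finite kernel and is therefore surjective.

Dividing $t$ by an element of $T^\Pi(k)$, we may thus assume that $t\in Z$. Then
$$\theta(g)=t\,\gamma(t)^{-1}g=tgt^{-1}.$$
This completes the proof of Theorem 1. ∎
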